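\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\bZ}{\bar Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\th}{\theta}

\begin{document}

\title[Arctic curves in Deguchi-Akutsu models]
{Dimers, shuffling and arctic curves in the $N$-state Deguchi-Akutsu models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vertex models. Domain wall boundary conditions. Arctic curves}

\begin{abstract}
For every $N\ge2$, we show that the $N$-state Deguchi-Akutsu model has a three-parameter regime with positive weights, in which it is a model of $(N-1)$-fold dimer covers. With domain wall boundary conditions, we obtain throughout this regime:
{\bf 1.} A shuffling algorithm that samples the model exactly, and
{\bf 2.} The arctic curve, in closed form.
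Outside the curve the height function stays within a bounded distance of its frozen value. Inside, the distance is proportional to the size of the lattice.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

{\bf Domain wall partition functions (DWPF's)} originate in the six-vertex model, where they are determinants \cite{K,I}. Foda, Wheeler and Zuparic \cite{FWZ} found that the DWPF of the $N$-state Deguchi-Akutsu ($N$--DA) model \cite{DA} is a product for $N\le4$, and conjectured the same for all $N$. They expected this to make correlation functions accessible. Their weights are complex in general, and they saw no interesting counting problem behind them.

{\bf Arctic curves.} The 2--DA model describes domino tilings of the Aztec diamond. These are generated by a shuffling algorithm \cite{EKLP,P} and are frozen outside an ellipse \cite{JPS,CEP}. For the six-vertex model, the boundary of the frozen region was predicted in \cite{CP} from a correlation function, the emptiness formation probability, and again in \cite{CS} by the tangent method. The prediction was proved by Aggarwal at the ice point \cite{A}, and by Liao and Zhang when the $c$-weight is the largest \cite{LZ}. Limit shapes are obtained in \cite{BO} and announced in \cite{B}. All these results concern two states per bond. For three states there are simulations \cite{E}, but we know of no arctic curve theorem for a higher-spin model.

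{\bf In this work,} we treat all $N\ge2$. We show that the $N$--DA model has a positive regime, in which it is a model of $(N-1)$-fold dimer covers with explicit edge weights (Theorem {\bf \ref{t1}}). We construct a shuffling algorithm (Theorem {\bf \ref{t2}}), which also yields the product formula for the DWPF. Our main result is the arctic curve (Theorem {\bf \ref{t3}}). It is the envelope of the lines
\[
X\psi(x-a)+(1-X)\psi(x-c)=Y\psi(x-b)+(1-Y)\psi(x-d)
\]
as $x$ varies. Here $a,b,c,d$ are the parameters of the model, and $\psi$ is the function of period $2$ given by
\[
\psi(\th)=\frac{\pi}{N}\sum_{l=0}^{N-2}\cot\frac{\pi(\th+l)}{N},\qquad 0<\th<2 .
\]
On an $L\times L$ lattice, the emptiness formation probability drops from $e^{-O(L)}$ to at most $e^{-\lambda L^2}$, $\lambda>0$, across this curve (Corollary {\bf \ref{c1}}).

{\bf An example.} Cover the Aztec diamond graph of order $L$ by disjoint cycles and doubled edges, and give each doubled edge the weight $2$. This is a point of the 3--DA model, and the weighted number of covers is $3^{L(L+1)}$. In the unit square, its arctic curve meets the diagonal at $X=Y=2/\sqrt3-1$.

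{\bf The method.} The proofs in \cite{A,LZ} use stochastic monotonicity, which comes from log-concavity of the weights. For $N\ge3$ our edge weights are log-convex at all angles $\th<1$, so this route is not open. We add and remove many lattice paths at once, and use only positivity, shuffling and the DWPF.

{\bf Earlier ideas.} Comparing DWPF's that differ by their outer paths, with one row and one column deformed, goes back to Sportiello's variants of the tangent method, see \cite{DR}. It is also the starting point of \cite{LZ}. Single-sum formulas for higher-spin weights are due to Mangazeev \cite{M}, and $R$-matrices built from four edge factors are familiar from the chiral Potts model \cite{BS}. For $N=2$ our edge weights are Kenyon's isoradial weights \cite{Ke}, and the recursion in section {\bf 2} is a case of that in \cite{BdT}. Multiple dimer covers with other weights appear in \cite{KW}, and coloured ones, with a shuffling algorithm, in \cite{KN}.

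{\bf Outline of paper.} Section {\bf 1} introduces the dimer weights, section {\bf 2} the shuffling algorithm, and section {\bf 3} the arctic curve. Section {\bf 4} consists of remarks. In appendix {\bf A}, we identify the dimer weights with the $N$--DA weights.

\section{The $N$--DA models as dimer models}

\subsection{The lattice} We set
\[
k=N-1,\qquad q=e^{i\pi/N},\qquad [x]=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad (x)_m=\prod_{l=0}^{m-1}[x+l].
\]
Thus $[x]>0$ for $0<x<N$, and $[N-x]=[x]$. The vertex $(i,j)$ of an $L\times L$ lattice lies in column $i$ from the left and row $j$ from the top. Each bond has an occupation number in $\{0,\dots,k\}$, which is the state variable of \cite{FWZ} minus one. We write $\mu,\nu,\mu',\nu'$ for the occupation numbers to the left of, below, to the right of and above a vertex. They satisfy $\mu+\nu=\mu'+\nu'$.

\subsection{The $N$--DA weights} Let $V_s$ be the nilpotent $U_q(sl_2)$-module with basis $|0\rangle,\dots,|k\rangle$ and
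\[
K|n\rangle=q^{n+s/2}|n\rangle,\quad E^+|n\rangle=[n+1]\,|n+1\rangle,\quad E^-|n\rangle=-[s+n-1]\,|n-1\rangle .
\]
The $N$--DA weights \cite{DA} are the entries of the intertwiner $\mathcal R$ on $V_s\otimes V_{s'}$, the first factor being horizontal. This is the non-zero operator that conserves $\mu+\nu$ and satisfies
\begin{equation}\label{jimbo}
\mathcal R\,(\zeta^{\pm1}E^+\otimes K^{\pm1}+K^{\mp1}\otimes E^+)
=(\zeta^{\pm1}E^+\otimes K^{\mp1}+K^{\pm1}\otimes E^+)\,\mathcal R ,
\end{equation}
as well as the same equations with $(E^-,\zeta^{-1})$ in place of $(E^+,\zeta)$. The variables of \cite{FWZ} are $\rho=q^2$, $\beta=q^s$, $\alpha=q^{s'}$ and $e^{u-v}=\zeta^2$. A gauge transformation rescales the basis vectors on each lattice line. It does not change the relative weights of configurations with a fixed boundary.

\subsection{Edge weights} For an `angle' $0<\th<2$ and $0\le m\le k$, define
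\[
w_\th(m)=\frac{(\th)_m}{(1)_m}>0,\qquad \kappa(\th)=w_\th(k).
\]
From $[N-x]=[x]$ we obtain
\begin{equation}\label{refl}
w_\th(k-m)\,w_{2-\th}(m)=\kappa(\th)=\kappa(2-\th).
\end{equation}
The function $\kappa$ has a simple zero at $\th=0$. Its logarithmic derivative is $\psi$, which is odd and is strictly decreasing on $(0,2)$.

\subsection{Cells} Place a {\sl node} at the middle of each bond. Join the four nodes around a vertex by edges $1,2,3,4$, lying to its south-west, south-east, north-east and north-west. We call this square a {\sl cell}. Its lower, right, upper and left nodes are called $12$, $23$, $34$ and $41$, after the edges that meet there.

Give the edges positive angles with $\th_1+\th_2+\th_3+\th_4=2$, and write $\th_{12}=\th_1+\th_2$, and so on. Edge multiplicities $m_1,\dots,m_4\ge0$ have {\sl degrees} $D_{12}=m_1+m_2$, and so on. Define
\[
\Phi_\th(D)=\sum_{m\ {\rm with\ degrees}\ D}\ \prod_{e=1}^4w_{\th_e}(m_e),
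\]
and define vertex weights by
\begin{equation}\label{W}
W(\mu,\nu;\mu',\nu')=\Phi_\th(D),\qquad (D_{41},D_{12},D_{23},D_{34})=(k-\mu,\ \nu,\ \mu',\ k-\nu').
\end{equation}
If $\mu+\nu=\mu'+\nu'$, then $m_1$ runs over the non-empty range from $\max(0,D_{12}-D_{23})$ to $\min(D_{12},D_{41})$. So every allowed vertex has a strictly positive weight.

\begin{theorem}\label{t1}
Up to normalization and gauge, the positive weights $W$ are the $N$--DA weights with $s=\th_{23}$, $s'=\th_{12}$ and $\zeta=q^{(\th_1+\th_3)/2}$.
\end{theorem}

The proof is in appendix {\bf A}. Sections {\bf 2} and {\bf 3} use only Equation {\bf \ref{W}}.

\subsection{Domain wall boundary conditions (DWBC)} The boundary occupation numbers are $0$ on the left and top, and $k$ on the right and bottom. Give column $i$ real parameters $(a_i,c_i)$ and row $j$ real parameters $(b_j,d_j)$, such that $a_i<b_j<c_{i'}<d_{j'}<a_{i''}+2$ for all indices. The cell $(i,j)$ has angles
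\[
\th_1=a_i+2-d_j,\qquad \th_2=d_j-c_i,\qquad \th_3=c_i-b_j,\qquad \th_4=b_j-a_i .
\]
This is the $N$--DA model with
\begin{equation}\label{dict}
\alpha_i=q^{2+a_i-c_i},\quad e^{u_i}=q^{2+a_i+c_i},\quad \beta_j=q^{d_j-b_j},\quad e^{v_j}=q^{b_j+d_j}.
\end{equation}

The $L^2$ cells form the Aztec diamond graph $\mathcal A_L$. A {\sl cover} of $\mathcal A_L$ is a choice of multiplicities $m_e\ge0$ that add up to $k$ at every node. Its weight is $\prod_ew_{\th_e}(m_e)$. By Equation {\bf \ref{W}}, each cover determines a DWBC configuration, and the weight of a configuration is the total weight of its covers. We write $Z_L$ for the DWPF, and $\PP_L$ for the probability measure, both on covers and on configurations.

\section{Shuffling}

\subsection{The local move} The next identity extends urban renewal \cite{P} to all $N$.

\begin{lemma}\label{move}
Let $\th^*=(\th_3,\th_4,\th_1,\th_2)$. If $0\le D_v\le k$ at the four nodes $v$, then
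\[
\Phi_\th(D)=\frac{\prod_v w_{\th_v}(D_v)}{\kappa(\th_{23})\,\kappa(\th_{34})}\ \Phi_{\th^*}(k-D).
\]
\end{lemma}

\begin{proof}
Write
\[
F(-n,x_1,x_2,x_3;y_1,y_2,y_3)=\sum_{p=0}^n\frac{(-n)_p(x_1)_p(x_2)_p(x_3)_p}{(1)_p(y_1)_p(y_2)_p(y_3)_p}.
\]
Sears' transformation \cite[(III.15)]{GR} says that, if $y_1+y_2+y_3=x_1+x_2+x_3-n+1$, this sum equals
\[
\frac{(y_2-x_1)_n(y_3-x_1)_n}{(y_2)_n(y_3)_n}\,
F(-n,x_1,y_1-x_2,y_1-x_3;\,y_1,1+x_1-n-y_2,1+x_1-n-y_3).
\]
It holds at our value of $q$ as long as no denominator vanishes, which is the case below.

Both sides of the lemma vanish unless $D_{12}+D_{34}=D_{23}+D_{41}$. By rotating the cell, we may assume that $n=D_{41}$ is the smallest degree. Put
\[
r=D_{34}-n=D_{23}-D_{12},\qquad t=D_{12}-n=D_{23}-D_{34}.
\]
Summing over $m=(p,\,D_{12}-p,\,r+p,\,n-p)$ gives
\[
\frac{\Phi_\th(D)}{w_{\th_2}(D_{12})w_{\th_3}(r)w_{\th_4}(n)}
=F(-n,\th_1,-D_{12},\th_3+r;\,r+1,1-\th_2-D_{12},1-\th_4-n).
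\]
Sears' transformation applies, with prefactor $(\th_{12}+t)_n(\th_{41})_n/\big((\th_2+t)_n(\th_4)_n\big)$. Hence
\begin{multline}\label{sears}
\frac{\Phi_\th(D)}{w_{\th_{12}}(D_{12})\,w_{\th_{41}}(D_{41})}\\
=\frac{w_{\th_3}(r)\,w_{\th_2}(t)}{w_{\th_{12}}(t)}\,
F(-D_{41},\th_1,D_{23}+1,1-\th_3;\,r+1,\th_{12}+t,\th_{41}).
\end{multline}

A half turn shows that $\Phi_{\th^*}(k-D)=\Phi_\th(\tilde D)$, where $\tilde D_v$ is $k$ minus the value of $D$ at the node opposite to $v$. Passing from $D$ to $\tilde D$ preserves $r$ and $t$. It replaces the pair $(-D_{41},\,D_{23}+1)$ by $(D_{23}+1-N,\,N-D_{41})$. We have $(x\pm N)_p=(-1)^p(x)_p$, and both sums stop at $p=\min(D_{41},k-D_{23})$. So the right-hand side of Equation {\bf \ref{sears}} is unchanged. Equating the two left-hand sides and using Equation {\bf \ref{refl}} proves the lemma.
\end{proof}

\subsection{The algorithm} Deleting the $4L$ boundary nodes of $\mathcal A_L$ leaves a copy of $\mathcal A_{L-1}$. Edge $4$ of its cell $(i,j)$ is edge $2$ of the cell $(i,j)$ of $\mathcal A_L$. Give this copy the parameters $(a_i,c_{i+1})$ and $(b_j,d_{j+1})$.

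To {\sl shuffle} a cover of $\mathcal A_{L-1}$, extend it by zero to $\mathcal A_L$. Then, independently in each cell of $\mathcal A_L$, read off the degrees $D'$ and replace the four multiplicities by new ones with degrees $k-D'$. These are chosen with probability proportional to $\prod_{e=1}^4w_{\th_e}(m_e)$.

\begin{theorem}\label{t2}
Shuffling takes $\PP_{L-1}$ to $\PP_L$. Moreover,
\begin{equation}\label{prod}
Z_L=\prod_{1\le i\le j\le L}\kappa(c_j-a_i)\,\kappa(d_j-b_i).
\end{equation}
\end{theorem}

\begin{proof}
Fix the degrees $D$ of all cells of $\mathcal A_L$, and apply Lemma {\bf \ref{move}} to each cell. At an inner node, the two cells have angles $\th_v$, $2-\th_v$ and degrees $D_v$, $k-D_v$. Their factors $w$ multiply to $\kappa(\th_v)$, by Equation {\bf \ref{refl}}. A boundary node has degree $k$ and also gives $\kappa(\th_v)$. Each lattice line has $L+1$ nodes and $L$ cells, so
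\[
\prod_{\rm cells}\Phi_\th(D)=\prod_{i=1}^L\kappa(c_i-a_i)\kappa(d_i-b_i)\ \prod_{\rm cells}\Phi_{\th^*}(k-D).
\]
The degrees $D'=k-D$ vanish at boundary nodes and add up to $k$ at inner nodes. So the last product is the total weight, with angles $\th^*$, of the covers of $\mathcal A_{L-1}$ that have degrees $D'$. The angles $\th^*$ around the cell $(i,j)$ of $\mathcal A_{L-1}$ are
\[
a_i+2-d_{j+1},\qquad d_{j+1}-c_{i+1},\qquad c_{i+1}-b_j,\qquad b_j-a_i ,
\]
in agreement with the parameters chosen above.

Thus $k-D'$ under $\PP_{L-1}$ has the law of $D$ under $\PP_L$. Given $D$, the cells are independent under $\PP_L$, with the law used in the shuffle. Finally, summing over $D$ gives $Z_L=Z_{L-1}\prod_i\kappa(c_i-a_i)\kappa(d_i-b_i)$, and we iterate down to $Z_0=1$.
\end{proof}

In the variables of Equation {\bf \ref{dict}}, and up to normalization and gauge, Equation {\bf \ref{prod}} is the product conjectured in \cite{FWZ}. For $N=3$ and all angles $\frac12$, we have $w(1)=3^{-1/2}$, $w(2)=\frac23$ and $Z_L=1$. The multiplicities of a cover add up to $2L(L+1)$, which gives the count stated in the introduction.

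\subsection{An empty corner} From now on, $\PP_L$ is the homogeneous model, with parameters $a<b<c<d<a+2$. A vertex is {\sl empty} if its four occupation numbers vanish.

\begin{lemma}\label{corner}
There is a constant $C$ such that, for $L\ge C\ell^2$, all vertices in $\{1,\dots,\ell\}^2$ are empty with probability at least $\frac12$.
\end{lemma}

\begin{proof}
Call a cell {\sl locked} if $m_4=k$. Its left and upper bonds are then unoccupied, so it suffices to lock the square $S=\{1,\dots,\ell+1\}^2$. We shuffle repeatedly, starting from $\PP_{\ell+1}$.

Let $(i,j)\in S$, and suppose that each of the cells $(i-1,j)$, $(i,j-1)$ of $\mathcal A_{L-1}$ is locked or absent. The nodes $41$ and $34$ of the cell $(i,j)$ of $\mathcal A_L$ are then either boundary nodes or saturated from outside that cell. So its new degrees are $D_{41}=D_{34}=k$ and $D_{12}=D_{23}=k-m$, where $m$ is the multiplicity of edge $4$ in the cell $(i,j)$ of $\mathcal A_{L-1}$. The new cell is locked with probability at least some constant $p>0$, and with certainty if $m=k$.

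Hence the largest Young diagram of locked cells in $S$ never shrinks. Until it fills $S$, it grows with probability at least $p$ at each step. The expected time to fill $S$ is at most $(\ell+1)^2/p$, and Markov's inequality applies.
\end{proof}

\section{The arctic curve}

\subsection{Paths} The height function is $0$ on the upper-left face. It increases by the occupation number when we cross a bond to the right or downwards. Let $\gamma_n$, $1\le n\le kL$, be the path that separates heights below $n$ from the others. It runs by right and up steps from $(\lceil n/k\rceil,L)$ to $(L,\lceil n/k\rceil)$.

The {\sl time} of the vertex $(i,j)$ is $i-j$. If $n'<n$ and $v\in\gamma_n$, then $\gamma_{n'}$ contains $v-(s,s)$ for some $s\ge0$. We use the scaled coordinates $(X,Y)=(i,j)/L$, so that $Y$ increases downwards. Distances are in the maximum norm.

\subsection{The curve} Define
\begin{equation}\label{ell}
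\boxed{\ \ell_x(X,Y)=X\psi(x-a)-Y\psi(x-b)+(1-X)\psi(x-c)-(1-Y)\psi(x-d)\ }
\end{equation}
The {\sl arctic curve} is traced by the solution $(X,Y)$ of $\ell_x=\partial_x\ell_x=0$. It has four arcs, one for each of the intervals between $a,b,c,d,a+2$. Each arc is a rational function of $e^{2\pi ix/N}$.

Dividing $\ell_x$ by $\psi(x-b)$ shows that, as $x\to b$ from either side, the solution tends to the point given by $Y=0$ and $X\psi(b-a)+(1-X)\psi(b-c)=\psi(b-d)$. The other junctions are similar. So the arcs join up, at one point on each side of the square.

A quarter turn of the covers of $\mathcal A_L$ replaces $(a,b,c,d)$ by $(b,c,d,a+2)$, and $\ell_x$ by $-\ell_x$. It is therefore enough to treat the upper-left corner. Let $\Gamma$ be the arc $a<x<b$, continued along the left side to $(0,1)$ and along the top side to $(1,0)$.

\begin{theorem}\label{t3}
Let $N\ge2$ and $a<b<c<d<a+2$. Then $\Gamma$ is a monotone convex curve in the unit square. For every $\eps>0$ there are $n_0,\delta,\lambda>0$ such that, for all large $L$ and all $n_0\le n\le\delta L$,
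\[
\PP_L\big(\operatorname{dist}(L^{-1}\gamma_n,\Gamma)>\eps\big)\le e^{-\lambda nL},
\]
where $\operatorname{dist}$ is the Hausdorff distance.
\end{theorem}

Fix $(X,Y)\in(0,1)^2$, and let $H$ be the number of paths that visit the rectangle $i\le XL$, $j\le YL$. This is the height at $(X,Y)$, and $\PP_L(H=0)$ is the emptiness formation probability.

\begin{corollary}\label{c1}
Let $(X,Y)\notin\Gamma$. There are $C,\lambda>0$ such that, for large $L$:

{\bf 1.} If $(X,Y)$ lies between $\Gamma$ and the corner $(0,0)$, then $\PP_L(H>C)\le e^{-\lambda L}$ and $\PP_L(H=0)\ge e^{-CL}$.

{\bf 2.} Otherwise, $\PP_L(H\le\lambda L)\le e^{-\lambda L^2}$.
\end{corollary}

\subsection{Reduced weights} Divide the weights at each vertex by the weight $\kappa(\th_4)$ of the empty vertex, and write $\bZ_L$ for the resulting DWPF. Fix $\Lambda\ge1$ such that the reduced weights of the homogeneous model lie in $[\Lambda^{-1},\Lambda]$. Define
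\[
P(x)=\log\frac{\kappa(c-x)}{\kappa(x-a)},\quad
Q(x)=\log\frac{\kappa(d-x)}{\kappa(b-x)},\quad
R(x)=\log\frac{\kappa(d-x)}{\kappa(c-x)},
\]
\[
G(y,z)=Q(y)+P(z)+R(z)-R(y),\qquad a\le y<z\le b .
\]
For $a<x<b$ we have $\psi(x-a)>\psi(x-d)>\psi(x-c)>\psi(x-b)$. It follows that
\begin{equation}\label{PQR}
\ell_x=-P'(x)X+Q'(x)Y-R'(x),\qquad 0<R'<\min(-P',Q').
\end{equation}
In particular, $\ell_x$ increases in both coordinates.

\subsection{Families of paths} A {\sl family} is a finite sequence of right-up paths in $\mathbb Z^2$ that uses each bond at most $k$ times. Families with the same endpoints and occupation numbers are counted once. The weight of a family is the product of the homogeneous reduced weights over all vertices other than endpoints. The families of $n$ paths with given endpoints and at most $2L$ steps each have total weight at most $(2\Lambda)^{2nL}$. We call this the {\sl trivial bound}.

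A family is {\sl ordered} if a vertex that lies on two of its paths lies on all paths between them. The $\gamma_n$ are ordered, and so are their restrictions to a square or to a time interval.

A {\sl bundle} is a set of $k$ paths. Consider the families in which one bundle starts at each of the vertices $(s,s)$, $0\le s<h$, and one bundle ends at each $(s+A,s-B)$. Here $A,B\ge0$ and $A+B\ge1$. Let $T_h(A,B)$ be their total weight, multiplied by $\Lambda^{-h}$. This factor pays for the $h$ vertices at which two such families are joined end to end.

\subsection{Properties of the DWPF} Let $a\le y<z\le b$. The {\sl framed lattice} consists of the $L\times L$ square, $J$ extra columns with parameters $(y,c)$ on its left, and $J$ extra rows with parameters $(z,d)$ on top. All its weights are positive. We write $\bZ_{L,J}(y,z)$ for its reduced DWPF. The proof of Theorem {\bf \ref{t3}} rests on four properties.

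\medskip\noindent{\bf Property 1.} By Equation {\bf \ref{prod}},
\[
\frac{\bZ_{L,J}(y,z)}{\bZ_L}=e^{JL\,G(y,z)}\ \frac{\big(\kappa(c-y)\kappa(d-z)\big)^{J(J+1)/2}}{\kappa(z-y)^{J^2}} .
\]

\medskip\noindent{\bf Property 2.} Where an extra column meets an ordinary row, a vertex with $n$ vertical paths and no horizontal ones has reduced weight at most $e^{nQ(y)/k}$, with equality for $n=k$. The same holds for horizontal paths in an extra row, with $P(z)$ in place of $Q(y)$.

Indeed, by Equation {\bf \ref{refl}} the vertical weight is $\prod_{l<n}[\th_1+l]/[2-\th_4+l]$. Its factors increase with $l$, because $\th_1<2-\th_4$. So its logarithm is convex in $n$, and it equals $0$ at $n=0$ and $Q(y)$ at $n=k$. In the horizontal case, replace $\th_1$ by $\th_3$.

\medskip\noindent{\bf Property 3 (removal).} Removing $\gamma_1,\dots,\gamma_{kJ}$ leaves an {\sl inner} DWBC configuration on $\{J+1,\dots,L\}^2$. Let $\mathcal O$ be a set of families with total weight $\operatorname{wt}(\mathcal O)$, and let $\mathcal F$ be a set of inner configurations. Then
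\begin{multline*}
\PP_L\big((\gamma_1,\dots,\gamma_{kJ})\in\mathcal O,\ \text{inner}\in\mathcal F\big)\\
\le e^{-JL\,G(a,b)+CL+CJ^2}\operatorname{wt}(\mathcal O)\,\PP_{L-J}(\mathcal F).
\end{multline*}
In particular, $\PP_L(\text{inner}\in\mathcal F)\le e^{C'JL}\,\PP_{L-J}(\mathcal F)$. The constants depend only on the model.

To see this, note that all vertices shared by the two parts lie on $\gamma_{kJ}$. So the weight of a configuration is at most $e^{CL}$ times the product of the weights of its parts. Now use Property {\bf 1} with $(y,z)=(a,b)$, and then the trivial bound.

\medskip\noindent{\bf Property 4 (insertion).} Let $y<z$ lie in a compact interval $I\subset(a,b)$. Take integers $g,r\ge1$, and put $J=gh$ and $\omega=g(A+B+h)$. Assume that $\max(rA,rB)+\omega<L$. Let $\mathcal E$ be the event that all vertices within distance $\omega$ of the segment from $(0,rB)$ to $(rA,0)$ are empty. Then
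\begin{multline*}
\PP_L(\mathcal E)\,T_h(A,B)^{gr}\\
\le(z-y)^{-J^2}\exp J\Big(r\big(P(z)A+Q(y)B\big)+L\big(R(z)-R(y)\big)+C_I\,\omega\Big).
\end{multline*}

To prove this, we extend each configuration in $\mathcal E$ to the framed lattice. Join $r$ families counted by $T_h(A,B)$ end to end, to form a chain. Take $g$ chains, chosen independently, and start chain $f$, $0\le f<g$, at the vertices
\[
(1,rB+1)+\big(f(A+h)+s\big)(1,1),\qquad 0\le s<h .
\]
At any one time a chain lies within $A+h$ consecutive columns, so the chains are disjoint. They stay within distance $\omega$ of the segment.

The $J$ starting vertices have a common time and lie in distinct rows. Lead one bundle up each extra column, and then right along one of these rows to its starting vertex. In the same way, lead each bundle from its end vertex up to an extra row of its own, and then right to the boundary. No bond is used more than $k$ times, and the original paths are not touched.

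In the extra columns, each bundle passes $L-rB+O(\omega)$ vertices of weight $e^{Q(y)}$. In the extra rows, it passes $L-rA+O(\omega)$ vertices of weight $e^{P(z)}$. It visits $O(\omega)$ other vertices outside the chains. None of them is in the $J\times J$ corner block, so their weights are bounded below in terms of $I$. Therefore
\[
\bZ_{L,J}(y,z)\ge\bZ_L\,\PP_L(\mathcal E)\,T_h(A,B)^{gr}\,e^{J(Q(y)(L-rB)+P(z)(L-rA)-C_I\omega)} .
\]
The claim follows from Property {\bf 1}, since $J\le\omega$ and $\kappa$ has a simple zero at $0$.

\subsection{The free energy of many paths} We first use these properties to determine the growth of $T_h$.

\begin{lemma}\label{upper}
For all $x\in(a,b)$ and all $h,A,B$, we have $T_h(A,B)\le e^{h(P(x)A+Q(x)B)}$.
\end{lemma}

\begin{proof}
Use Property {\bf 4} with $g=1$, $y=x$ and $z=x+1/L$. By Lemma {\bf \ref{corner}}, we can take $L$ of order $r^2$ and have $\PP_L(\mathcal E)\ge\frac12$. Then $T_h(A,B)^r\le L^{h^2}e^{hr(P(z)A+Q(x)B)+O(1)}$. Take $r$-th roots and let $r\to\infty$.
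\end{proof}

\begin{lemma}\label{many}
Suppose that $T_h(A,B)\le e^{h(pA+p'B)}$ for all $h,A,B$. For every $\eps>0$ there is $C_\eps$ such that the following holds for large $L$ and all $n$. Fix the endpoints of $n$ paths, with at most $2L$ steps each. Assume that the sequence of starting points and the sequence of end points both have total variation at most $L$. Then the ordered families with these endpoints have total weight at most
\[
\exp\big((pA_*+p'B_*)/k+\eps nL+C_\eps L\big),
\]
where $A_*$ and $B_*$ are the total numbers of horizontal and vertical steps.
\end{lemma}

\begin{proof}
Multiply the weight by $e^{-p/k}$ for each horizontal step and by $e^{-p'/k}$ for each vertical step. We must bound the new total by $e^{\eps nL+C_\eps L}$. Below, $C$ depends only on the model and on $p,p'$.

Split the paths into blocks of $hk$ consecutive paths, the last block being possibly incomplete. A vertex shared by two blocks lies on the last path of a complete block. So treating the blocks as independent costs at most $e^{CnL/h}$.

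Let $\omega=\eta L$, with $L$ so large that $\omega\ge h$. Call a complete block {\sl narrow} if its starting points are within $\omega$ of each other, and so are its end points. At most $2/\eta+1$ blocks are not narrow. Each of these contributes at most $e^{ChL}$, by the trivial bound.

We claim that a narrow block contributes at most $e^{Ch\omega}$. Cut its paths at the latest starting time and at the earliest end time. This removes at most $4\omega$ steps from each path, and if no steps are left the claim is clear. Summing over the removed pieces costs $e^{Ch\omega}$.

Now extend the remaining family forwards, by a rule that depends only on its endpoints. At most $2k$ paths end at each vertex. Send at most $k$ of them up and at most $k$ to the right. Each group sent up turns right in a row of its own, above all end vertices. All paths now move to the right, with at most $k$ in each row. Choose $h$ consecutive columns to the right of all end vertices, turn $k$ paths up in each, and stop at a common time. This takes $O(\omega)$ steps per path and uses no bond more than $k$ times.

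Extend backwards in the same way. For given endpoints, the extension is injective and changes the weight by a factor of at most $e^{Ch\omega}$. Its image consists of families counted by a single $T_h(A,B)$. The hypothesis now gives the claim.

The total is at most $\exp\big(CnL/h+C\eta nL+ChL(2/\eta+1)\big)$. Choose $h$ large and $\eta$ small.
\end{proof}

\begin{lemma}\label{lower}
For $x\in(a,b)$ and $\eps>0$, there are $h,A,B$ such that
\[
T_h(A,B)\ge e^{h((P(x)-\eps)A+(Q(x)-\eps)B)}.
\]
For any such choices, $A/B\to-Q'(x)/P'(x)$ as $\eps\to0$. This ratio is strictly increasing in $x$.
\end{lemma}

\begin{proof}
Suppose that there are no such $h,A,B$. Then Lemma {\bf \ref{many}} applies with $p=P(x)-\eps$ and $p'=Q(x)-\eps$. Choose $y<x<z$ with $P(z)\ge p$ and $Q(y)\ge p'$. Consider the framed lattice, with $J$ fixed and $L\to\infty$. As in Property {\bf 3}, separating the first $kJ$ paths from the rest costs $e^{CL}$, with $C$ independent of $J$.

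Each of these paths makes at most $J$ horizontal steps in the extra columns, and at most $J$ vertical steps in the extra rows. So there are polynomially many choices for their parts in the frame, and Property {\bf 2} applies at all but $O(1)$ of the vertices on these parts. Lemma {\bf \ref{many}} bounds the parts inside the square, which start in its first column and end in its first row. Each path has $L+O(1)$ steps in each direction. Hence, for any $\eps'>0$,
\[
\bZ_{L,J}(y,z)/\bZ_L\le\exp\Big(JL\big(Q(y)+P(z)+k\eps'\big)+(C+C_{\eps'})L+o(L)\Big).
\]
Since $R(z)>R(y)$, this contradicts Property {\bf 1} when $\eps'$ is small and $J$ is large.

Now let $(A_0,B_0)$ be a limit point of $(A,B)/(A+B)$ as $\eps\to0$. By Lemma {\bf \ref{upper}}, the function $PA_0+QB_0$ on $(a,b)$ has its minimum at $x$. So $P'(x)A_0+Q'(x)B_0=0$.

This also shows that $Q$, as a function of $P$, lies above all its tangents, and is thus convex. So $-Q'/P'$ is non-decreasing in $x$. It is analytic, and tends to $0$ at $a$ and to $\infty$ at $b$. Therefore it is strictly increasing.
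\end{proof}

\subsection{The position of the paths} For $x\in(a,b)$, let
\[
\phi_n(x)=\min_{v\in\gamma_n}\ell_x(v/L).
\]
On a compact subinterval, $\phi_n$ is Lipschitz with a constant that does not depend on the path. We show that $\phi_n$ is close to zero, by bounding it from above and its integral from below.

\begin{lemma}\label{in}
For $x\in(a,b)$ and $\eps>0$, there are $\delta,\lambda>0$ such that $\PP_L(\phi_n(x)\ge\eps)\le e^{-\lambda L^2}$ for large $L$ and all $n\le\delta L$.
\end{lemma}

\begin{proof}
First let $n=1$. If $\phi_1(x)\ge\eps$, then all vertices with $\ell_x(v/L)<\eps$ are empty. The line $\ell_x=\eps/2$ passes through $(X,0)$ and $(0,Y)$, where
\[
-P'(x)X=Q'(x)Y=R'(x)+\eps/2 .
\]
By Equation {\bf \ref{PQR}}, we may assume that $\eps$ is so small that $X,Y<1$. For $y=x-\eta$ and $z=x+\eta$,
\[
\Delta:=\big(P(z)-P(x)\big)X+\big(Q(y)-Q(x)\big)Y+R(z)-R(y)=-\eta\eps+O(\eta^2).
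\]
Fix $\eta>0$ with $\Delta<0$.

Take $h,A,B$ from Lemma {\bf \ref{lower}}, with $\eps'$ in place of $\eps$, and replace $Y$ by $XB/A$. This change tends to zero with $\eps'$. So we can fix $\eps'$ such that $Y<1$, $\Delta+2\eps'<0$, and $\ell_x<3\eps/4$ on the segment from $(0,Y)$ to $(X,0)$.

Apply Property {\bf 4} with $r=\lfloor XL/A\rfloor$ and $g=\lfloor\delta'L\rfloor$. For small $\delta'$, the event $\phi_1(x)\ge\eps$ implies $\mathcal E$, and
\[
\PP_L(\mathcal E)\le\exp JL\big(\Delta+2\eps'+O(\delta')+o(1)\big).
\]
Here $J=gh$ is of order $L$, so a small fixed $\delta'$ settles the case $n=1$.

In general, put $J=\lceil n/k\rceil$. If $\phi_n(x)\ge\eps$ and $\delta$ is small, then the inner configuration of size $L-J$ has $\phi_1(x)\ge\eps/2$. By Property {\bf 3} and the case $n=1$, the probability of this is at most $e^{C'JL-\lambda'(L-J)^2}$ for some $\lambda'>0$. This suffices when $\delta$ is small.
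\end{proof}

\begin{lemma}\label{out}
Let $\eps>0$ and $a<y<z<b$, with $G(y,z)\le G(a,b)+\eps$. There are $n_0,\delta>0$ such that, for large $L$ and $n_0\le n\le\delta L$,
\[
\PP_L\Big(\int_y^z\phi_n(x)\,dx<-5\eps\Big)\le e^{-\eps\lfloor n/k\rfloor L}.
\]
\end{lemma}

\begin{proof}
Put $J=\lfloor n/k\rfloor$. Take a subdivision $y=x_0<\dots<x_M=z$. For $1\le t\le M$, let $v_t\in\gamma_n$ be a vertex at which the minimum $\phi_n(x_t)$ is attained. Since $-Q'/P'$ is strictly increasing, the $v_t$ occur in order along $\gamma_n$. For a fine enough subdivision, fixed in advance, the event in the lemma implies
\begin{equation}\label{riem}
\sum_{t=1}^M\int_{x_{t-1}}^{x_t}\ell_x(v_t/L)\,dx\le-4\eps .
\end{equation}

Consider one of the first $kJ$ paths, and let $(X_t,Y_t)$ be its scaled position at the time of $v_t$. Both coordinates are at most those of $v_t/L$. So Equation {\bf \ref{riem}} also holds with $(X_t,Y_t)$ in place of $v_t/L$.

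Fix the $M$ times and the positions of these $kJ$ paths at those times. There are $e^{o(JL)}$ choices. The times cut the paths into $M+1$ ordered families, numbered $t=0,\dots,M$. By Lemma {\bf \ref{upper}}, we may apply Lemma {\bf \ref{many}} to family $t$ with $(p,p')=(P(x_t),Q(x_t))$, and with $\eps/(k(M+1))$ in place of $\eps$.

Set $(X_0,Y_0)=(0,1)$ and $(X_{M+1},Y_{M+1})=(1,0)$, which are within $O(\delta)$ of the true endpoints. Up to this error, each path contributes to the exponent $L/k$ times
\begin{multline*}
\sum_{t=0}^M\Big(P(x_t)(X_{t+1}-X_t)+Q(x_t)(Y_t-Y_{t+1})\Big)\\
=G(y,z)+\sum_{t=1}^M\int_{x_{t-1}}^{x_t}\ell_x(X_t,Y_t)\,dx\ \le\ G(a,b)-3\eps .
\end{multline*}
The equality is summation by parts, with Equation {\bf \ref{PQR}}. Property {\bf 3} now bounds the probability by
\[
\exp JL\big(-2\eps+O(1/J)+O(\delta)+o(1)\big).
\]
Choose $n_0$ large and $\delta$ small.
\end{proof}

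\subsection{Proof of Theorem \ref{t3}} For a monotone (right-up) curve $\gamma$ in the unit square, put $\phi_\gamma(x)=\min_\gamma\ell_x$. Let $\mathcal S$ be the set of such curves from $(0,1)$ to $(1,0)$ with $\phi_\gamma=0$ on $(a,b)$.

Any $\gamma\in\mathcal S$ equals $\Gamma$. Indeed, let $\ell_x$ attain its minimum on $\gamma$ at $v$. The function $x'\mapsto\ell_{x'}(v)$ is non-negative and vanishes at $x$, so $\ell_x(v)=\partial_x\ell_x(v)=0$. As $Q'/P'$ is not constant, this system has a unique solution for all but finitely many $x$. Hence $\gamma$ contains the whole arc, including its ends on the left and top sides. Being monotone, $\gamma$ must follow these sides for the rest of its length.

The monotone curves form a compact set in the Hausdorff metric. So, given $\eps$, there are $\tau>0$ and a compact interval $I\subset(a,b)$ with the following property. If $|\phi_\gamma|\le\tau$ on $I$, and the ends of $\gamma$ are within $\tau$ of $(0,1)$ and $(1,0)$, then $\gamma$ is within $\eps$ of a member of $\mathcal S$. For $\delta<\tau$, the ends of $L^{-1}\gamma_n$ satisfy this condition. It remains to bound the probability that $|\phi_n|>\tau$ somewhere on $I$.

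By the Lipschitz bound, there is $\tau'\in(0,\tau)$ such that $\min_I\phi_n<-\tau$ implies $\int_I\min(\phi_n,0)<-\tau'$. Choose $[y,z]$ with $I\subset[y,z]\subset(a,b)$ and $G(y,z)\le G(a,b)+\tau'/10$.

Apply Lemma {\bf \ref{in}} at finitely many points of $[y,z]$. It shows that $\phi_n\le\tau'/4$ on all of $[y,z]$, except with probability $e^{-\lambda'L^2}$ for some $\lambda'>0$. If this bound holds and $\min_I\phi_n<-\tau$, then $\int_y^z\phi_n<-\tau'/2$, because $z-y<2$. By Lemma {\bf \ref{out}}, this has probability at most $e^{-\tau'\lfloor n/k\rfloor L/10}$.

This proves the estimate in the theorem. It also shows that $\mathcal S$ is not empty, so that $\mathcal S=\{\Gamma\}$. Thus $\Gamma$ is monotone, and it is convex because each of its points lies on a supporting line. \qed

\subsection{Proof of Corollary \ref{c1}} In case {\bf 1}, the rectangle $[0,X]\times[0,Y]$ has positive distance from $\Gamma$. Theorem {\bf \ref{t3}} with a fixed $n\ge n_0$ gives the first bound.

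Next, fix $J$ with $kJ\ge n_0$. Under $\PP_{L+J}$, the path $\gamma_{kJ+1}$ misses the rectangle $i\le XL+J$, $j\le YL+J$ with probability at least $\frac12$. The inner configuration then has $H=0$. So Property {\bf 3} gives $\frac12\le e^{C'J(L+J)}\,\PP_L(H=0)$.

In case {\bf 2}, $\Gamma$ has a point with coordinates strictly less than $X$ and $Y$. Apply Theorem {\bf \ref{t3}} with $n=\lfloor\delta L\rfloor$. \qed

\section{Remarks}

When $c-a=d-b=1$, the external fields are switched off. Theorem {\bf \ref{t3}} then gives the arctic curve of the fused spin-$\frac{N-1}{2}$ model at crossing parameter $\pi/N$. For $N=3$ this is a Zamolodchikov-Fateev 19-vertex model.

When all angles are $\frac12$, the curve meets the diagonal at
\[
X=Y=\frac{\psi(3/4)}{\psi(1/4)+\psi(3/4)} .
\]
This is $(2-\sqrt2)/4$ for $N=2$, as for the arctic circle. It is $2/\sqrt3-1$ for $N=3$, and it tends to $3(4-\pi)/16$ as $N\to\infty$. So the curve depends on $N$, although the DWPF has the same product form for all $N$.

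Theorem {\bf \ref{t3}} allows a bounded number of paths to stray a macroscopic distance into a corner. They can visit only $O(L)$ of the $L^2$ vertices, so they do not affect the frozen region in the scaling limit. For $N=2$ it is known that there are no such paths \cite{JPS,CEP}. We expect the same for all $N$, but have not proved it. The obstacle is the factor $e^{CL}$ in Property {\bf 3}, which is negligible only when many paths are removed. The limit shape inside the curve and the fluctuations of the paths also remain open for $N\ge3$.

\section*{Appendix A}

We prove Theorem {\bf \ref{t1}}. The computation is a conservation law for a quantum group current, in the spirit of \cite{IWWZ}.

Take occupation numbers with $\mu'+\nu'=\mu+\nu+1$, and define $D$ as in Equation {\bf \ref{W}}. Write $D\pm1_v$ for $D$ with the degree at $v$ changed by $\pm1$. Set $W=0$ when an occupation number is out of range, and put
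\begin{align*}
U_{12}&=[D_{12}+1]\,\Phi_\th(D+1_{12})=[\nu+1]\,W(\mu,\nu+1;\mu',\nu'),\\
U_{34}&=[D_{34}+1]\,\Phi_\th(D+1_{34})=[\nu']\,W(\mu,\nu;\mu',\nu'-1),\\
U_{41}&=[\th_{41}+D_{41}-1]\,\Phi_\th(D-1_{41})=[\th_{23}+\mu]\,W(\mu+1,\nu;\mu',\nu'),\\
U_{23}&=[\th_{23}+D_{23}-1]\,\Phi_\th(D-1_{23})=[\th_{23}+\mu'-1]\,W(\mu,\nu;\mu'-1,\nu').
\end{align*}
Every edge touches the node $41$ or the node $23$, so all multiplicities in these sums are at most $k$. With $\Omega(m)=\prod_ew_{\th_e}(m_e)$, define
\begin{align*}
S_1&=\sum q^{m_2}[m_1]\,\Omega(m),& S_2&=\sum q^{-m_1}[m_2]\,\Omega(m)&&\text{(degrees $D+1_{12}$)},\\
S_3&=\sum q^{m_4}[m_3]\,\Omega(m),& S_4&=\sum q^{-m_3}[m_4]\,\Omega(m)&&\text{(degrees $D+1_{34}$)}.
\end{align*}

We use the identities $[x+y]=q^y[x]+q^{-x}[y]$ and $[\th+m]w_\th(m)=[m+1]w_\th(m+1)$. Put $f=D_{34}-D_{23}$ and $g=D_{12}-D_{23}$. The pair $(m_4-m_2,\,m_1-m_3)$ equals $(f,g)$ in every term of $U_{41}$, and $(f+1,g+1)$ in every term of $U_{23}$. Hence
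\begin{align*}
U_{12}&=S_1+S_2,& U_{41}&=q^{\th_4+f}S_1+q^{-\th_1-g}S_4,\\
U_{34}&=S_3+S_4,& U_{23}&=q^{\th_2-f-1}S_3+q^{-\th_3+g+1}S_2 .
\end{align*}
Because the angles add up to $2$, the $S_e$ can be eliminated:
\[
q^{-\th_4-f}U_{41}+q^{\th_3-g-1}U_{23}=U_{12}+q^{\th_{23}-2-f-g}U_{34}.
\]
Substitute $q^{-f}=-q^{\mu+\nu+2}$ and $g=\nu-\mu'$, and multiply by $q^{-\mu-s/2}$. With $s,s',\zeta$ as in Theorem {\bf \ref{t1}}, the result is
\[
\zeta q^{\nu+s'/2}\,U_{41}+q^{-\mu-s/2}\,U_{12}=\zeta q^{-\nu'-s'/2}\,U_{23}+q^{\mu'+s/2}\,U_{34}.
\]
Rescale the basis of $V_s$ so that $E^+|\mu\rangle=[s+\mu]\,|\mu+1\rangle$ for $\mu<k$. The last relation is then Equation {\bf \ref{jimbo}} for $W$, with the upper signs. The same computation with $q^{-1}$ in place of $q$ gives the lower signs.

These two equations determine the weights. Apply them to $|\mu\rangle\otimes|\nu\rangle$. They express two linear combinations of $\mathcal R(E^+|\mu\rangle\otimes|\nu\rangle)$ and $\mathcal R(|\mu\rangle\otimes E^+|\nu\rangle)$ in terms of $\mathcal R(|\mu\rangle\otimes|\nu\rangle)$. The determinant of this system is a non-zero multiple of $[\mu+\nu+2-\th_4]$, so it does not vanish for $\th_4\ne1$. By induction on $\mu+\nu$, a solution is fixed by the weight of the empty vertex. Thus $W$ is proportional to $\mathcal R$. The case $\th_4=1$ follows by continuity. \qed

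\end{document}
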